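# The semi-discrete complex modified Korteweg–de Vries equation beyond the small norm condition: global solvability, blow-up and rogue waves without modulational instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the semi-discrete complex modified Korteweg–de Vries (DcmKdV) equation on a constant background of amplitude $Q$, in the focusing case and in the defocusing case with $Q>1$. These backgrounds are linearly stable. We formulate the inverse problem as a Riemann–Hilbert (RH) problem on one circle and estimate its solution, with non-zero reflection, uniformly in space and time. A localized perturbation of size $\varepsilon$ and negative mass remains $O(\varepsilon)$ for all time. For positive mass, the perturbation remains small if and only if one eigenvalue parameter is real. Otherwise the defocusing solution blows up, and the focusing solution forms recurrent rogue waves of height $Q(3+4Q^2)$ to leading order. The time of these events is generically of order $\varepsilon^{-4}$, and we compute its leading coefficient. We also prove that, for $1<p<\infty$, the $\ell^p$ perturbations with bounded global solutions form a set of first category.

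*Keywords*: Semi-discrete complex mKdV equation; Non-zero boundary conditions; Riemann–Hilbert problem; Blow-up; Rogue waves; $N$-soliton solutions

## 1 Introduction

The inverse scattering transform (IST) reduces an integrable initial-value problem to an RH problem. For the Ablowitz–Ladik (AL) lattice with non-zero boundary conditions, it has been developed for small defocusing backgrounds [1], focusing backgrounds [2] and large defocusing backgrounds [3]. The discrete Hirota equation is treated in [4]. For focusing and large defocusing backgrounds, the formulation alone does not tell whether a given solution stays bounded, or even exists, for all time.

We consider the DcmKdV equation

$$
\dot q_n=\rho_n\big[\rho_{n+1}q_{n+2}-\rho_{n-1}q_{n-2}-2(q_{n+1}-q_{n-1})+r_n(q_{n-1}^2-q_{n+1}^2)+q_n(q_{n-1}r_{n+1}-q_{n+1}r_{n-1})\big],\tag{1.1}
$$

where $r_n=\sigma\bar q_n$, $\rho_n=1-\sigma|q_n|^2$, and $\sigma=1$ (defocusing) or $\sigma=-1$ (focusing). This is the equation studied by Deng, Guo and Zhang [5], with the factors $\sigma$ placed as compatibility of the Lax pair requires. Solutions are taken in $\ell^\infty$, where they exist locally and are unique. The Lax pair is

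$$
v_{n+1}=M_nv_n,\qquad M_n=\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}+P_n,\qquad P_n=\begin{pmatrix}0&q_n\\r_n&0\end{pmatrix},\tag{1.2}
$$

$$
\dot v_n=L_nv_n,\qquad L_n=V_n+V_n^\sharp .\tag{1.3}
$$

Here $V^\sharp(z)=\Sigma\,\overline{V(1/\bar z)}\,\Sigma^{-1}$ with $\Sigma=\left(\begin{smallmatrix}0&1\\\sigma&0\end{smallmatrix}\right)$, and

$$
V_n=\begin{pmatrix}z^4-(2+q_nr_{n-1})z^2+\alpha_n&z^3q_n+z\beta_n\\z^3r_{n-1}+z\gamma_n&z^2q_nr_{n-1}\end{pmatrix},
$$

$$
\begin{aligned}
\alpha_n&=q_nr_{n-1}(2+q_nr_{n-1})-\rho_{n-1}q_nr_{n-2}-\rho_nq_{n+1}r_{n-1},\\
\beta_n&=\rho_nq_{n+1}-q_n^2r_{n-1}-2q_n,\qquad \gamma_n=\rho_{n-1}r_{n-2}-q_nr_{n-1}^2-2r_{n-1}.
\end{aligned}
$$

Fix $Q>0$ with $\rho:=1-\sigma Q^2\ne0$. The linearization of (1.1) at $q_n\equiv Q$ is

$$
\dot u_n=\rho^2(u_{n+2}-u_{n-2})+2\rho(2\rho-3)(u_{n+1}-u_{n-1}).
$$

Its flow is unitary on $\ell^2$, so there is no modulational instability. Its modes are $e^{2\kappa n+\Omega t}$, where

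$$
\begin{gathered}
\Omega(\kappa)=2\rho^2\sinh4\kappa+4\rho(2\rho-3)\sinh2\kappa=\Omega_1\kappa+\Omega_3\kappa^3+O(\kappa^5),\\
\Omega_1=24\rho(\rho-1),\qquad\Omega_3=16\rho(2\rho-1).
\end{gathered}\tag{1.4}
$$

On a non-zero background, Ref. [5] assumes $\sigma=1$, $Q<1$ and $\sup|q_n|<1$, and solves the RH problem in the reflectionless case. Beyond this regime, explicit breathers and rogue waves are known for (1.1) [6] and for the AL and discrete Hirota lattices [3,4,7]. Some of them are singular when $Q>1$. Coppini and Santini [8] described recurrence and blow-up for periodic AL perturbations, driven by modulational instability. Hennig et al. [9] constructed singular AL solutions with sites pinned to the unit circle and compared general solutions with them. Hennig [10] studied data with one site outside the unit disc. These works do not decide the fate of a small localized perturbation of a linearly stable background.

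We address this question when $\sigma\rho<0$, that is, when $\sigma=-1$, or $\sigma=1$ and $Q>1$. In both cases $\Omega_1\Omega_3\neq0$. For $q_n(0)=Q+f_n$ put

$$
\varepsilon=\sum_n(1+|n|)^3|f_n|,\qquad \mathcal M=\sum_n\operatorname{Re}f_n,\qquad \mathcal A=\operatorname{Im}\sum_{n<j}\bar f_nf_j .
$$

**Theorem 1.1.** Let $\sigma\rho<0$ and $\eta>0$. There are $\varepsilon_0,C>0$ such that the following holds whenever $0<\varepsilon\le\varepsilon_0$ and $|\mathcal M|\ge\eta\varepsilon$.

(a) If $\mathcal M<0$, the solution is global and $\sup_{n,t}|q_n(t)-Q|\le C\varepsilon$.

If $\mathcal M>0$, then (1.2) has an eigenvalue $\zeta$ with $\zeta+\zeta^{-1}=2\sqrt\rho\cosh\kappa$, where $\kappa=\kappa'+i\kappa''$ and

$$
\kappa'=\frac{Q\mathcal M}{|\rho|}+O(\varepsilon^2),\qquad \kappa''=\frac{Q\mathcal A}{|\rho|^{3/2}}+O(\varepsilon^3).\tag{1.5}
$$

(b) If $\kappa''=0$, the solution is global and $\sup_{n,t}|q_n(t)-Q|\le C\sqrt\varepsilon$.

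(c) If $\kappa''\ne0$, put
$$T=\frac{\pi\kappa'}{|\operatorname{Im}(\bar\kappa\,\Omega(\kappa))|},\qquad I_j=\{t:|t-jT|\le C\sqrt\varepsilon\,T\}\quad(j\text{ odd}).$$
Outside the intervals $I_j$ one has $\|q(t)-Q\|_\infty\le C\sqrt\varepsilon$ as long as the solution exists. Moreover:

- For $\sigma=1$, the solution blows up at a time in $I_1$.
- For $\sigma=-1$, the solution is global, and for every odd $j$
$$\max_{t\in I_j}\|q(t)\|_\infty=Q(3+4Q^2)+O(\sqrt\varepsilon).$$

If $\mathcal M>0$ and $|\mathcal A|\ge\eta\varepsilon^2$, then case (c) occurs, with

$$
T=\frac{\pi|\rho|^{5/2}}{32\,|2\rho-1|\,Q^3\mathcal M^2|\mathcal A|}\,\big(1+O(\varepsilon)\big).\tag{1.6}
$$

For example, take $f_0=\delta$, $f_1=i\delta$ and all other $f_n=0$. Small $\delta<0$ gives a solution that stays close to $Q$ forever. Small $\delta>0$ gives blow-up or a rogue wave at a time of order $\delta^{-4}$.

**Theorem 1.2.** Let $\sigma\rho<0$ and $1<p<\infty$. The set of $f\in\ell^p$ for which the solution with datum $Q+f$ exists and is bounded on $t\ge0$ is of first category in $\ell^p$. For $\sigma=1$ this also holds for $p=1$.

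In the regime of [5], every solution is bounded by $1$, because each $\rho_n$ keeps its sign. Thus, among backgrounds with $\rho\neq0$, these are the only ones for which all small $\ell^2$ perturbations stay bounded.

Several ideas in the proofs come from earlier work. The reduction to a second-order matrix equation is a lattice counterpart of [11]. Our energy inequality is a quantitative form of Zhou's vanishing lemma [12]. Formula (1.5) is a weak-coupling expansion in the spirit of [13]. Removing and restoring a soliton is a known method in stability theory [14]. The instability mechanism is analogous to the blow-up of complex-valued KdV solutions [15].

Section 2 treats the direct problem, the RH problem and the time evolution, and proves Theorem 1.1(a). Section 3 treats the discrete spectrum. It completes Theorem 1.1 with one soliton and proves Theorem 1.2 with $N$ solitons.

Until Section 3.4, implicit constants depend only on $\sigma,Q,\eta$, and never on $n$ or $t$. Matrix norms are Hilbert–Schmidt norms.

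## 2 Non-zero boundary conditions of arbitrary amplitude

Let $|q_l|=|q_r|=Q$, and assume that all $\rho_n\ne0$ and

$$
\|q\|_{(2)}:=\sum_{n<0}(1+|n|)^2|q_n-q_l|+\sum_{n\ge0}(1+|n|)^2|q_n-q_r|<\infty .
$$

The subscripts $l,r$ denote limits as $n\to-\infty,+\infty$. Fix $\tau$ with $\tau^2=\rho$.

### 2.1 Direct scattering problem

#### 2.1.1 Eigenfunctions and summation equations

Introduce $k$ by

$$
x:=z+z^{-1}=\tau(k+k^{-1}).\tag{2.1}
$$

Since $M_n+\operatorname{adj}M_{n-1}=xI+P_n-P_{n-1}$, every solution $v_n=\tau^nu_n$ of (1.2) satisfies

$$
u_{n+1}+g_{n-1}u_{n-1}+B_nu_n=(k+k^{-1})u_n,\qquad g_n=\frac{\rho_n}\rho,\quad B_n=\frac{P_{n-1}-P_n}\tau .\tag{2.2}
$$

Put $d_n=g_n-1$, which is real. The left matrix Jost solution of (2.2) is $\Phi_n=k^{-n}G_n$, where

$$
\begin{gathered}
G_n=I-\sum_{j<n}\mathcal K_{n-j}W_j,\\
W_j=kd_{j-1}G_{j-1}+B_jG_j,\qquad \mathcal K_j=k+k^3+\dots+k^{2j-1}.
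\end{gathered}\tag{2.3}
$$

For $|k|\le1$ we have $|\mathcal K_j|\le j$ and $|\partial_k\mathcal K_j|\le j^2$. Also $n-j\le(1+n_+)(1+j_-)$, where $n_\pm=\max(\pm n,0)$. Volterra iteration therefore gives a solution $G_n=O(1+n_+)$, analytic for $|k|<1$ and continuous for $|k|\le1$. Since $\sum_{j<n}B_j$ telescopes, we have $G_n(0)=I$ and the reconstruction formula

$$
P_{n-1}=P_l+\tau\,\partial_kG_n(0).\tag{2.4}
$$

Let $\pi_n=\prod_{j\ge n}g_j^{-1}$. The substitution $u_n=\pi_n\hat u_{-n}$ turns (2.2) into the same equation with $g_{n-1},B_n$ replaced by $g_{-n},B_{-n}$. This gives the right Jost solution $\Psi_n=k^nH_n$, with $H_n\to I$ as $n\to+\infty$ and $H_n(0)=\pi_nI$.

**Proposition 2.1.** Let $0<|k|<1$ and let $z$ be either root of (2.1). If $M_le=\tau k^{-1}e$, then $\tau^n\Phi_ne$ is the unique solution of (1.2) of the form $(\tau/k)^n(e+o(1))$ as $n\to-\infty$. If $M_re'=\tau ke'$, then $\tau^n\Psi_ne'$ is the unique solution of the form $(\tau k)^n(e'+o(1))$ as $n\to+\infty$.

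*Proof.* Let $v_n=\tau^n\Phi_ne$ and $y_n=v_{n+1}-M_nv_n$. Equation (2.2) says that $y_n=(\operatorname{adj}M_{n-1})y_{n-1}$. These matrices are summable perturbations of a diagonalizable matrix with eigenvalues $\tau k^{\pm1}$. Hence $|y_n|\le C_k|\tau/k|^{n-j}|y_j|$ for $j<n\le0$. Since $y_j=o(|\tau/k|^j)$ as $j\to-\infty$, we get $y=0$.

The same bound for products of the $M_n$ gives uniqueness. For $\Psi$, run the recursions backwards. ∎

#### 2.1.2 Scattering matrix

Write $\tilde F(k)=F(1/k)$. For $|k|=1$, $k^2\ne1$, define $2\times2$ matrices $a_\pm,b_\pm$ by

$$
\Phi=\tilde\Psi a_++\Psi b_+,\qquad \Psi=\tilde\Phi a_-+\Phi b_- .\tag{2.5}
$$

Letting $n\to+\infty$ in (2.3) gives

$$
a_+=I-\frac k{1-k^2}\sum_jW_j,\qquad b_+=\frac k{1-k^2}\sum_jk^{-2j}W_j .\tag{2.6}
$$

The matrix $a_-$ is $\pi_{-\infty}$ times the matrix $a_+$ of the reflected equation. Both $a_\pm$ are analytic for $|k|<1$. There $G_n\to a_+$ as $n\to+\infty$, and $H_n\to a_-$ as $n\to-\infty$.

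Suppose that $a_+$ is invertible on the circle, apart from $k=\pm1$. Eliminating $\tilde\Psi$ gives
$$\tilde\Phi-\Phi a_+^{-1}\tilde b_+=\Psi(\tilde a_+-b_+a_+^{-1}\tilde b_+).$$
Comparison with (2.5) shows that the last bracket is $a_-^{-1}$, and that

$$
R:=b_-a_-^{-1}=-a_+^{-1}\tilde b_+,\qquad I-R\tilde R=a_+^{-1}\tilde a_-^{-1}.\tag{2.7}
$$

#### 2.1.3 Asymptotics for small perturbations

Assume now that

$$
\|q\|_{(2)}=O(\varepsilon),\qquad q_l-q_r=O(\varepsilon^2),\tag{2.8}
$$

and put

$$
\mu=\sum_nd_n,\qquad w(k)=\frac{1-k^2}{1-(1+\mu)k^2}.
$$

**Proposition 2.2.** Uniformly for $|k|\le1$,

$$
(1-k^2)a_+=\big(1-(1+\mu)k^2\big)I+O(\varepsilon^2).\tag{2.9}
$$

If $\mu\le-c\varepsilon$ with a fixed $c>0$, then $a_\pm^{-1}$ are analytic in the unit disc and continuous on its closure, and $a_\pm^{-1}=w(I+O(\varepsilon))$. On the circle,

$$
R=(w-1)I+O(\varepsilon|w|),\qquad I-R\tilde R=|w|^2\big(I+O(\varepsilon)\big).\tag{2.10}
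$$

*Proof.* We have $\sum(1+|j|)^2(|d_j|+|B_j|)=O(\varepsilon)$. The summation operator in (2.3) thus has norm $O(\varepsilon)$ for each of the weights $1+n_+$ and $(1+n_+)^2$. Applying this to (2.3) and its derivative gives

$$
|G_n-I|\le C\varepsilon(1+n_+),\qquad|\partial_kG_n|\le C\varepsilon(1+n_+)^2.\tag{2.11}
$$

Since $\sum B_j=(P_l-P_r)/\tau=O(\varepsilon^2)$, formula (2.6) yields (2.9). The same formula holds for $a_-/\pi_{-\infty}$, and $\pi_{-\infty}=1+O(\varepsilon)$.

If $\mu\le-c\varepsilon$, then $|1-(1+\mu)k^2|\asymp\varepsilon+|1-k^2|$ on the closed disc. This proves the claims about $a_\pm^{-1}$, and (2.7) gives the second formula in (2.10).

Finally,

$$
a_+-\tilde b_+=I+\frac k{1-k^2}\sum_j\big(k^{2j}\tilde W_j-W_j\big).
$$

The sum vanishes at $k=\pm1$. By (2.11), its derivative along the circle is $O(\varepsilon)$. Thus $a_+-\tilde b_+=I+O(\varepsilon)$, and $R=-I+a_+^{-1}(a_+-\tilde b_+)$ gives the first formula. ∎

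Note that $R(\pm1)=-I$ however small $\varepsilon$ is. The inverse problem is therefore not a small-norm RH problem.

### 2.2 Inverse scattering problem

Assume (2.8) and $\mu\le-c\varepsilon$. With $k=e^{-\kappa}$, the function $\Omega$ is a real Laurent polynomial in $k$, and $\tilde\Omega=-\Omega$. For $n\in\mathbb Z$ and $t\in\mathbb R$ put

$$
\mathcal R=k^{-2n}e^{\Omega t}R .
$$

**RHP 2.1.** Find $2\times2$ matrices $G,X$, analytic for $|k|<1$ and continuous for $|k|\le1$, such that $G(0)=I$ and

$$
(\tilde G,\ \tilde X)=(X,\ G)\begin{pmatrix}I&\tilde{\mathcal R}\\-\mathcal R&I-\mathcal R\tilde{\mathcal R}\end{pmatrix},\qquad|k|=1.
$$

The jump is equivalent to $X=\tilde G+G\mathcal R$. By (2.5), at $t=0$ it is solved by $G_n$ and $X_n=H_na_-^{-1}$.

Write $\langle A,B\rangle=\operatorname{tr}AB^*$. Let $\mathsf P_\varrho$ be the Poisson measure of $\varrho\in[0,1)$, and let $\|\cdot\|$ be the norm of $L^2(\mathsf P_0)$.

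**Proposition 2.3.** Let $F,Y$ be any matrix functions analytic in the disc and continuous on its closure. Define their defects by

$$
E_1=Y-\tilde F-F\mathcal R,\qquad E_2=\tilde Y-Y\tilde{\mathcal R}-F(I-\mathcal R\tilde{\mathcal R}).
$$

Then

$$
\int\big(|Y|^2+|wF|^2\big)d\mathsf P_\varrho\le4\operatorname{Re}\langle Y(\varrho),F(\varrho)\rangle+C\int\big(|E_1|^2+|E_2/w|^2\big)d\mathsf P_\varrho .\tag{2.12}
$$

*Proof.* On the circle,

$$
\begin{aligned}
\langle Y,\tilde F\rangle+\langle\tilde Y,F\rangle={}&|Y|^2+\langle F(I-\mathcal R\tilde{\mathcal R}),F\rangle+\langle Y(\tilde{\mathcal R}-\mathcal R^*),F\rangle\\
&-\langle Y,E_1\rangle+\langle E_2,F\rangle .
\end{aligned}
$$

By (2.10), $I-\mathcal R\tilde{\mathcal R}=|w|^2(I+O(\varepsilon))$ and $\tilde{\mathcal R}-\mathcal R^*=O(\varepsilon|w|)$. The real part of the right side is therefore at least
$$\tfrac12(|Y|^2+|wF|^2)-C(|E_1|^2+|E_2/w|^2).$$
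The function $\operatorname{tr}Y(k)F(\bar k)^*$ is analytic, and $\mathsf P_\varrho$ is invariant under $k\mapsto\bar k$. So each term on the left integrates to $\langle Y(\varrho),F(\varrho)\rangle$. ∎

Taking $\varrho=0$ shows that RHP 2.1 has at most one solution.

**Proposition 2.4.** A solution of RHP 2.1 satisfies the following estimates, uniformly in $n$ and $t$.

(i) The off-diagonal entries of $\partial_kG(0)$ are $O(\varepsilon)$, and $X(0)=I+O(\sqrt\varepsilon)$.

(ii) If $k=e^{-\kappa}$ with $\operatorname{Re}\kappa\asymp\varepsilon$ and $\operatorname{Im}\kappa=O(\varepsilon^2)$, then
$$
G(k)=\lambda_1I+O(\sqrt\varepsilon),\qquad X(k)=\lambda_2I+O(\sqrt\varepsilon),
$$
where $\lambda_1,\lambda_2$ are real, $\lambda_1\lambda_2>0$ and $|\lambda_1|\asymp|\lambda_2|\asymp1$.

*Proof.* We apply (2.12) three times.

*Step 1: upper bounds.* Take $F=G-wI$, $Y=X-wI$ and $\varrho=0$. Then $F(0)=0$, and
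$$
E_1=(\bar w-w)I+w\mathcal R,\qquad E_2/w=(1-\bar w/w)I+\tilde{\mathcal R}-\mathcal R\tilde{\mathcal R}.
$$
Both $|w-1|$ and $|\mathcal R|$ are bounded by $C\varepsilon/(\varepsilon+|1-k^2|)$. Hence so are $|E_1|$ and $|E_2/w|$. This bound has $L^2$ norm $O(\sqrt\varepsilon)$, so

$$
\|X-I\|+\|wG-I\|\le C\sqrt\varepsilon.\tag{2.13}
$$

*Step 2: approximate symmetries.* Let $F\mapsto F^\iota$ be conjugation by a Pauli matrix, or the map $F^\iota(k)=\overline{F(\bar k)}$. Each map fixes the scalar $k^{-2n}e^{\Omega t}(w-1)$. The pair $(G^\iota,X^\iota)$ solves the problem with $\mathcal R^\iota$, so its defects with respect to $\mathcal R$ are
$$
E_1=G^\iota(\mathcal R^\iota-\mathcal R),\qquad E_2=X^\iota(\tilde{\mathcal R}^\iota-\tilde{\mathcal R})+G^\iota(\mathcal R\tilde{\mathcal R}-\mathcal R^\iota\tilde{\mathcal R}^\iota).
$$
By (2.10) and (2.13), $\|E_1\|+\|E_2/w\|=O(\varepsilon)$. Applying (2.12) to the difference of the two pairs gives

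$$
\|X^\iota-X\|+\|w(G^\iota-G)\|\le C\varepsilon .\tag{2.14}
$$

Taking Taylor coefficients in (2.13), and in (2.14) for conjugation by $\sigma_3$, proves (i).

Now let $\varrho=|k|$, so that $1-\varrho\asymp\varepsilon$ and $w(\varrho)\asymp1$. Analytic functions obey $|F(\xi)|\le(1-|\xi|^2)^{-1/2}\|F\|$. By (2.13), $G$ and $X$ are thus $O(1)$ on a disc of radius $\asymp\varepsilon$ about $\varrho$. By Cauchy's estimate, their values at $k$ and at $\varrho$ differ by $O(\varepsilon)$. Averaging (2.14) over the symmetries shows that $G(\varrho)$ and $X(\varrho)$ lie within $O(\sqrt\varepsilon)$ of real scalar matrices $\lambda_1I$ and $\lambda_2I$.

*Step 3: a lower bound.* By (2.13), we can fix a large constant $\Lambda$ such that
$$\int_{|\arg\xi|\le\Lambda\varepsilon}|X|^2d\mathsf P_0\ge\varepsilon .$$
On this arc the density of $\mathsf P_\varrho$ is at least $c'/\varepsilon$. Applying (2.12) to $(G,X)$ itself gives $4\operatorname{Re}\langle X(\varrho),G(\varrho)\rangle\ge c'$. So $\lambda_1\lambda_2$ has a positive lower bound, which completes (ii). ∎

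### 2.3 Time evolution

For a constant potential of modulus $Q$, the traceless part of $L_n$ is

$$
h(x)\big(M-\tfrac x2I\big),\qquad h(x)=x(x^2+2\rho-6).\tag{2.15}
$$

Its trace depends only on $z$ and $Q$. From now on we subtract this scalar part from every $L_n$. Then $L_{l/r}$ has the eigenvalue $\pm\Omega/2$ on the eigenvector of $M_{l/r}$ with eigenvalue $\tau k^{\mp1}$.

**Proposition 2.5.** Let $q(0)$ satisfy (2.8) and $\mu\le-c\varepsilon$. Then the solution of (1.1) is global. For all $n,t$, the pair $(G_n(t),X_n(t))$ is the unique solution of RHP 2.1, and

$$
q_n(t)=q_l+O(\varepsilon),\qquad\prod_{j<n}g_j(t)=1+O(\sqrt\varepsilon).\tag{2.16}
$$

*Proof.* The right side of (1.1) is a polynomial of finite range that vanishes on constant sequences. By Gronwall's inequality, $\|q(t)\|_{(2)}$ stays finite, with the same $q_{l/r}$, while the solution is bounded. Since $\dot\rho_n$ is a multiple of $\rho_n$, no $\rho_n$ vanishes.

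The propagator of (1.3) maps solutions of (1.2) at time $0$ to solutions at time $t$. It tends to $e^{tL_{l/r}}$ as $n\to\mp\infty$. By the uniqueness in Proposition 2.1, the functions

$$
e^{\Omega t/2}\tau^n\Phi_ne,\qquad e^{-\Omega t/2}\tau^n\Psi_ne'\tag{2.17}
$$

solve both Lax equations. By continuity this also holds for $|k|=1$.

Expand the second solution in the two left Jost solutions of (1.2). This shows that $a_-e'$ and $e^{-\Omega t}b_-e'$ are constant in time. The vectors $e'=(q_r,\tau k-z^{\pm1})^T$ for the two roots of (2.1) span $\mathbb C^2$, except at finitely many $k$. Hence $a_-(t)=a_-(0)$ and $R(t)=e^{\Omega t}R(0)$.

Thus $(G_n(t),X_n(t))$ solves RHP 2.1 on the interval of existence. Since $X_n(0)=(\prod_{j<n}g_j)I$, Proposition 2.4(i) and (2.4) give (2.16). This bound excludes blow-up. ∎

For the data of Theorem 1.1 we have $d_n=(|q_n|^2-Q^2)/|\rho|$, so

$$
d_n=\frac{2Q}{|\rho|}\operatorname{Re}f_n+O(|f_n|^2),\qquad\mu=\frac{2Q\mathcal M}{|\rho|}+O(\varepsilon^2).\tag{2.18}
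$$

Proposition 2.5 therefore proves Theorem 1.1(a).

## 3 Discrete spectrum and solitons

Let $\sigma\rho<0$. Put $\nu=1$ if $\sigma=-1$ and $\nu=i$ if $\sigma=1$, and take $\tau=\nu\sqrt{|\rho|}$. At $k=1$, equation (2.1) has the root $z_0=\tau+\nu Q$, with $|z_0|>1$. The corresponding eigenvector of the background is $e_0=(1,-\nu)^T$. For $k=e^{-\kappa}$ near $1$ we always take the root $z(\kappa)$ near $z_0$.

### 3.1 Darboux transformation

Darboux transformations for (1.1) are known [6]. We derive the form that we need. Let $v$ solve (1.2) at $z=\zeta$, $|\zeta|>1$. Put $m_n=v_{n,2}/v_{n,1}\in\mathbb{CP}^1$, and suppose that

$$
\Delta_n:=|\zeta|^2|v_{n,2}|^2-\sigma|v_{n,1}|^2\ne0
$$

for all $n$. There is exactly one matrix of the form

$$
D_n(z)=\begin{pmatrix}z+s_n/z&c_n\\\sigma\bar c_n&1/z+\bar s_nz\end{pmatrix}\tag{3.1}
$$

with $D_n(\zeta)v_n=0$. Its coefficients are

$$
s_n=-\frac\zeta{\bar\zeta}\,\frac{|v_{n,2}|^2-\sigma|\zeta|^2|v_{n,1}|^2}{\Delta_n}=-\frac\zeta{\bar\zeta}\,\frac{\Delta_{n+1}}{\rho_n\Delta_n},\qquad c_n=-\frac{(|\zeta|^4-1)v_{n,1}\bar v_{n,2}}{\bar\zeta\Delta_n}.\tag{3.2}
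$$

Define the transformed potential by

$$
\hat q_{n-1}=s_nq_{n-1}+c_n=:\mathcal F_\zeta(q_{n-1},m_n).\tag{3.3}
$$

**Proposition 3.1.** One has $D_{n+1}M_n=\hat M_nD_n$ and $\hat\rho_n=\rho_n\bar s_{n+1}/\bar s_n$.

Suppose further that $q$ solves (1.1), that $v$ solves (1.3), and that $q_n,m_n$ have time-independent limits $q_r,m_r$ as $n\to+\infty$, with $|q_r|=Q$ and $\Delta\neq0$ at $m_r$. Then $\hat q$ solves (1.1).

*Proof.* Both $M$ and $D$ satisfy $F^\sharp=F$ and $F(-z)=-\sigma_3F(z)\sigma_3$. The determinant of $D_n$ has the four simple zeros $\pm\zeta,\pm1/\bar\zeta$. At each of them $M_n$ maps $\ker D_n$ to $\ker D_{n+1}$. Hence $D_{n+1}M_nD_n^{-1}$ is a Laurent polynomial. Its symmetries and its behaviour at $0$ and $\infty$ give it the form (1.2). The $(1,2)$ entry and the determinant of the intertwining relation give (3.3) and $\hat\rho_n$.

Likewise, $(\dot D_n+D_nL_n)D_n^{-1}$ is a Laurent polynomial, because $\partial_t(D_n(\zeta)v_n)=0$. Subtract from it the matrix $L_n$ of $\hat q$, and call the result $\mathcal N_n$. The limit $m_r$ is an eigendirection of $M_r$, hence of $L_r$. So $\dot D_n\to0$, and (2.15) gives $\mathcal N_n\to0$ as $n\to+\infty$.

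The matrix $\mathcal N_{n+1}\hat M_n-\hat M_n\mathcal N_n$ is off-diagonal and independent of $z$. Its $(1,2)$ entry is the error of $\hat q$ in (1.1). Multiply it by $\hat M_n^{-1}$ and take the trace. This shows that $\operatorname{tr}\mathcal N_{n+1}-\operatorname{tr}\mathcal N_n$, and hence $\operatorname{tr}\mathcal N_n$, is independent of $z$.

Let $z^dA_n$, $d\ge0$, be the highest term occurring in the $\mathcal N_n$. At order $z^{d+1}$ we find that $A_n$ is diagonal and that its $(1,1)$ entry is independent of $n$, hence zero. If $d>0$, the trace gives $A_n=0$. Negative powers are excluded in the same way. For $d=0$, the orders $z^{\pm1}$ together give $A_n=0$. Thus $\mathcal N_n=0$. ∎

We need three properties of $\mathcal F$.

**(F1)** Direct substitution gives $\mathcal F_{z_0}(Q,-\nu)=Q$, with $\Delta>0$. More generally, $\mathcal F_{z(\kappa)}(Q,m)=Q$ if $\kappa$ is small and real and $m=(\tau k^{\pm1}-z)/Q$ is an eigendirection. Indeed, this value is real by (3.2), has modulus $Q$ because $\hat\rho=\rho$, and is continuous in $\kappa$.

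**(F2)** For $\sigma=-1$, the map $\mathcal F$ is smooth for all $m\in\mathbb{CP}^1$. If $\zeta=e^{\lambda/2}>1$, then

$$
\max_m|\mathcal F_\zeta(q,m)|=\sinh(\operatorname{arsinh}|q|+\lambda).\tag{3.4}
$$

To see this, put $|v_1|=\sin\phi$ and $\zeta|v_2|=\cos\phi$. The best phase of $m$ gives
$$|q|(\cosh\lambda-\sinh\lambda\cos2\phi)+\sinh\lambda\sin2\phi ,$$
and maximizing over $\phi$ gives (3.4). For $q>0$ the maximum is attained at some $m\in(0,\infty)$. Since $\log z_0=\operatorname{arsinh}Q$, its value at $(\zeta,q)=(z_0,Q)$ is $Q(3+4Q^2)$.

**(F3)** For $\sigma=1$, the map $\mathcal F$ tends to infinity as $m$ approaches the circle $\Delta=0$, provided $|q|$ stays away from $1$. Indeed, the numerators of $s_n$ and $c_n$ have equal non-zero moduli on that circle.

### 3.2 The eigenvalue and its removal

In this subsection and the next, $q(0)=Q+f$ is as in Theorem 1.1, with $\mathcal M>0$.

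**Proposition 3.2.** There is $k=e^{-\kappa}$ satisfying (1.5) such that (1.2) at $\zeta=z(\kappa)$ has a solution

$$
\psi_n=\tau^nk^{|n|}\big(e_0+O(\varepsilon)\big).\tag{3.5}
$$

*Proof.* Let $e=(1,(\tau/k-z)/Q)^T$. Since $M_l=M_r$, Proposition 2.1 shows that $a_+e=\mathsf a(k)e$ for a scalar function $\mathsf a$. By (2.9) and Rouché's theorem, $\mathsf a$ has a zero with $\kappa=\mu/2+O(\varepsilon^2)$.

At this zero, $\det(G_ne,H_ne')\to0$ as $n\to+\infty$. This determinant is a constant times $\prod_{j<n}g_j$, so it vanishes identically. The two Jost solutions are thus proportional. Matching them at $n=0$ and using (2.11) on each half-line gives (3.5).

It remains to compute $\kappa''$. By (2.3) and (2.11),
$$
G_n(k)=I-\sum_{j<n}(n-j)(d_{j-1}+B_j)+O\big(\varepsilon^2(1+n_+)^2\big).
$$
Since $\sum B_j=0$, formula (2.6) becomes
$$
(1-k^2)a_+=\big(1-(1+\mu)k^2\big)I+S+O(\varepsilon^3),
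$$
where
$$
S=\sum_n\sum_{j<n}(n-j)(d_n+B_n)(d_{j-1}+B_j).
$$
Put $U_n=(P_n-P_l)/\tau$, so that $B_n=U_{n-1}-U_n$. Summation by parts gives
$$
S=\sum_n\sum_{j<n}(n-j)d_nd_{j-1}I-\sum_nU_n^2+\sum_{n,j}\operatorname{sgn}(j-n)\,d_nU_j .
$$
The first two terms are real multiples of $I$, and $(U_je_0)_1=-f_j/\sqrt{|\rho|}$. The imaginary part of the first component of $(1-k^2)a_+e=0$ is therefore
$$
2\kappa''=|\rho|^{-1/2}\sum_{n,j}\operatorname{sgn}(j-n)\,d_n\operatorname{Im}f_j+O(\varepsilon^3).
$$
Together with (2.18), this proves (1.5). ∎

**Proposition 3.3.** Let $q^\circ$ be the transform of $q(0)$ by $\psi$. Then $q^\circ$ satisfies (2.8), with $q^\circ_{l/r}=Q+O(\varepsilon^2)$ and $\mu^\circ=-\mu+O(\varepsilon^2)$. The problem (1.2) for $q^\circ$ at $\zeta$ has a solution

$$
\chi_n=\tau^nk^{-|n|}\big(e_0+O(\varepsilon)\big).\tag{3.6}
$$

The transform of $q^\circ$ by $\chi$ is $(\zeta/\bar\zeta)^2q(0)$.

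*Proof.* By (3.5), $m_n=-\nu+O(\varepsilon)$, so the transform is defined. We have $q_nm_n=\psi_{n+1,1}/\psi_{n,1}-\zeta$ and
$$G_{n+1}-G_n=-\sum_{j\le n}k^{2(n-j)+1}W_j .$$
Hence $|m_n-m_l|\le C\sum_{j\le n}|f_j|$ for $n\le0$. By reflection, $|m_n-m_r|\le C\sum_{j\ge n}|f_j|$ for $n\ge0$. The third moment of $f$ now gives $\|q^\circ\|_{(2)}=O(\varepsilon)$.

Proposition 3.1 gives $|q^\circ_{l/r}|=Q$. Property (F1) and $\kappa''=O(\varepsilon^2)$ give $q^\circ_{l/r}=Q+O(\varepsilon^2)$. By (3.2), $|s_r/s_l|=|k|^4$. Thus $\sum\log g^\circ_n=\sum\log g_n-4\kappa'$, which gives the formula for $\mu^\circ$.

Next,
$$
D_n(\zeta)=\frac{|\zeta|^4-1}{|\zeta|^2\Delta_n}\begin{pmatrix}\zeta\bar\psi_{n,2}\\-\sigma\bar\zeta\bar\psi_{n,1}\end{pmatrix}\big(\psi_{n,2},\ -\psi_{n,1}\big).
$$
Apply this matrix to a solution independent of $\psi$. Their Wronskian is a constant times $\tau^{2n}(1+O(\varepsilon))$. At $(\zeta,\psi)=(z_0,e_0)$, the column above equals $-|z_0|e_0$. With (3.5), this gives (3.6) after normalization.

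The matrix $\operatorname{diag}(1/\bar s_n,1/s_n)\operatorname{adj}D_n$ has the form (3.1) and annihilates $\chi_n$ at $\zeta$. So it is the Darboux matrix of $\chi$. Its product with $D_n$ is an $n$-independent scalar times $\operatorname{diag}(1,(\bar\zeta/\zeta)^2)$. This proves the last claim. ∎

### 3.3 1-soliton: proof of Theorem 1.1(b) and (c)

*Step 1: representation of the solution.* By Proposition 2.5, the solution $q^\circ(t)$ is global and equals $Q+O(\varepsilon)$. Expand $\chi$ in its Jost solutions and continue it in time by (2.17):

$$
\chi_n(t)=\tau^n\big(e^{\theta}\xi^-+e^{-\theta}\xi^+\big),\qquad\theta=\kappa n+\tfrac12\Omega t,\quad\xi^-=G^\circ_n(k)e^-,\quad\xi^+=X^\circ_n(k)e^+ .
$$

Here $e^\pm$ are constant eigenvectors of $M_l^\circ$ with eigenvalues $\tau k^{\pm1}$. Let $n\to\mp\infty$ in (3.6). Since $w^\circ(k)=\frac12+O(\varepsilon)$, Proposition 2.2 gives $e^+=e_0+O(\varepsilon)$ and $e^-=\frac12e_0+O(\varepsilon)$. By Proposition 2.4(ii),

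$$
\xi^-=\tfrac12\lambda_1e_0+O(\sqrt\varepsilon),\qquad\xi^+=\lambda_2e_0+O(\sqrt\varepsilon).\tag{3.7}
$$

Let $m$ and $m^\pm$ be the component ratios of $\chi$ and $\xi^\pm$. Put $\Theta_n(t)=2\theta+\operatorname{Log}(\xi_1^-/\xi_1^+)$, using the principal branch. Then

$$
m=m^++\frac{m^--m^+}{1+e^{-\Theta}},\qquad m^\pm=-\nu+O(\sqrt\varepsilon).\tag{3.8}
$$

On a compact time interval, $m_n$ is close to $-\nu$ for all but finitely many $n$. As $n\to+\infty$ it tends to a fixed eigendirection. Propositions 3.1 and 3.3 and uniqueness in $\ell^\infty$ therefore give

$$
q_{n-1}(t)=(\bar\zeta/\zeta)^2\,\mathcal F_\zeta\big(q^\circ_{n-1}(t),m_n(t)\big),\qquad(\bar\zeta/\zeta)^2=1+O(\varepsilon),\tag{3.9}
$$

until the first time at which some $\Delta_n$ of $\chi$ vanishes. For $\sigma=-1$ this never happens, so $q$ is global. For $\sigma=1$, property (F3) shows that $q$ blows up at that time.

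*Step 2: the phase.* The Wronskian identity reads $\det(\xi^-,\xi^+)=\det(e^-,e^+)\prod_{j<n}g_j^\circ$. With (2.16) and (3.7), it gives

$$
m^--m^+=\frac{2\tau}Q\,\delta\,\big(1+O(\sqrt\varepsilon)\big),\qquad\delta=\delta_n(t):=\frac{\kappa'}{\lambda_1\lambda_2}\asymp\varepsilon .\tag{3.10}
$$

The first rows of the Lax pair give
$$
e^{\Theta_{n+1}-\Theta_n}=\frac{\zeta+q_n^\circ m^-}{\zeta+q^\circ_nm^+},\qquad\dot\Theta_n=(L^\circ_n)_{12}(m^--m^+).
$$
Since $z_0-\nu Q=\tau$ and $2\tau h(2\tau)=\Omega_1$, it follows that

$$
\Theta_{n+1}-\Theta_n=2\delta\big(1+O(\sqrt\varepsilon)\big),\qquad\dot\Theta_n=\Omega_1\delta\big(1+O(\sqrt\varepsilon)\big).\tag{3.11}
$$

By (3.7), the logarithm in $\Theta$ has real part $O(1)$ and imaginary part $O(\sqrt\varepsilon)$. Also $\kappa''/\kappa'=O(\varepsilon)$. Eliminating $n$ gives

$$
\operatorname{Im}\Theta=\varpi t+\frac{\kappa''}{\kappa'}\operatorname{Re}\Theta+O(\sqrt\varepsilon),\qquad\varpi=\frac{\operatorname{Im}(\bar\kappa\,\Omega)}{\kappa'}.\tag{3.12}
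$$

By (1.4), $\varpi=2\Omega_3|\kappa|^2\kappa''(1+O(\varepsilon^2))$. Thus $\varpi=0$ exactly when $\kappa''=0$. Otherwise $T=\pi/|\varpi|$, and (1.5) gives (1.6).

*Step 3: quiet times.* Suppose that $\varpi t$ has distance at least $C\sqrt\varepsilon$ from all odd multiples of $\pi$, with $C$ large. If $|\operatorname{Re}\Theta|\ge1$, then $|1+e^{-\Theta}|\ge\frac12$. Otherwise (3.12) gives $|1+e^{-\Theta}|\ge\sqrt\varepsilon$.

By (3.8) and (3.10), $m_n=-\nu+O(\sqrt\varepsilon)$ for all $n$. Hence all $\Delta_n>0$, and (F1) gives $q=Q+O(\sqrt\varepsilon)$. This proves (b) and the first assertion of (c).

*Step 4: the large wave reaches a lattice site.* Let $\varpi\ne0$. By (3.11), $\operatorname{Re}\Theta_n$ is strictly monotone in $t$, with slope of size $\asymp\varepsilon$. It has a unique zero $t_n$, and (3.11) gives
$$
t_{n+1}-t_n=O(1),\qquad\operatorname{Im}\Theta_{n+1}(t_{n+1})-\operatorname{Im}\Theta_n(t_n)=O(\varepsilon^{3/2}).
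$$
The $t_n$ are unbounded in both directions, and $\operatorname{Im}\Theta_n(t_n)=\varpi t_n+O(\sqrt\varepsilon)$. So for each odd $j$ there is a site $n$ with
$$\Theta_n(t_n)=i\pi j\operatorname{sgn}\varpi+O(\varepsilon^{3/2}).$$

Consider this site for $|t-t_n|\le C_1$, with $C_1$ fixed. These times lie in $I_j$. By (3.10) and (3.11),
$$
y(t):=\frac\tau Q\,\frac{1+e^{-\Theta}}{m^--m^+}=\frac{\operatorname{Re}\Theta}{2\delta}+O(\sqrt\varepsilon).
$$
Thus $\operatorname{Im}y=O(\sqrt\varepsilon)$, while the continuous function $\operatorname{Re}y$ covers an interval $[-cC_1,cC_1]$.

Fix $m_*\ne-\nu$ with $m_*/\nu$ real. Then $y_*=\tau/(Q(m_*+\nu))$ is real and non-zero. For large $C_1$, some $t\in I_j$ has $y(t)=y_*+O(\sqrt\varepsilon)$. Since $m=m^++\tau/(Qy)$, this means

$$
m_n(t)=m_*+O(\sqrt\varepsilon).
$$

For $\sigma=1$, take $m_*=0$ and $j=1$. Then $\Delta_n(t)<0$. By Step 3, all $\Delta_n$ are positive from time $0$ until $I_1$ begins. So the first zero, which is the blow-up time, lies in $I_1$.

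For $\sigma=-1$, take for $m_*$ the maximizer in (F2). Then (3.9) gives $|q_{n-1}(t)|=Q(3+4Q^2)+O(\sqrt\varepsilon)$. Formula (3.9) and (F2) also give $\|q(t)\|_\infty\le Q(3+4Q^2)+O(\varepsilon)$ at all times. Theorem 1.1 is proved. ∎

### 3.4 $N$-soliton: proof of Theorem 1.2

*Step 1: reduction to small data.* Let $\mathcal E_K$ be the set of sequences $f$ for which the solution with datum $Q+f$ exists for $t\ge0$ and satisfies $|q_n(t)|\le K$. This set is translation invariant. By the Arzelà–Ascoli theorem, it is closed under pointwise convergence. It suffices to show that $\mathcal E_K\cap\ell^p$ has empty interior.

Suppose that it contains the ball of radius $r_0$ about $f^0$. If $\|f\|_p<r_0$, then $f^0_{\cdot+j}+f\in\mathcal E_K$ for all $j$. Letting $j\to\infty$ gives

$$
\|f\|_p<r_0\ \Longrightarrow\ f\in\mathcal E_K .\tag{3.13}
$$

For $\sigma=1$, this contradicts the two-site example after Theorem 1.1, also when $p=1$. From now on let $\sigma=-1$.

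*Step 2: a high $N$-soliton.* Choose $N$ with $\sinh((2N+1)\operatorname{arsinh}Q)>K+1$, and choose distinct small numbers $\kappa_1,\dots,\kappa_N>0$. Let $e_j^\pm$ be the eigenvectors of the background at $z(\kappa_j)$, with eigenvalues $\tau e^{\mp\kappa_j}$ and first component $1$. The Lax pair of the background has solutions with directions
$$
e_j^-+Y_je_j^+,\qquad Y_j=y_je^{-2\kappa_jn-\Omega(\kappa_j)t}.
$$
Successive transformations with these solutions give the $N$-soliton
$$
q_{n-1}(t)=\mathcal Q(\kappa_1,\dots,\kappa_N;Y_1,\dots,Y_N).
$$
The function $\mathcal Q$ is smooth for $Y\in(\mathbb{CP}^1)^N$ and for complex $\kappa_j$ near the chosen values.

At step $j$, the direction of the seed is an invertible Möbius function of $Y_j$, and $z(\kappa_j)>z_0$. By (3.4), we can therefore fix $y_j\in\mathbb C\setminus\{0\}$ such that $|q_{-1}(0)|>K+1$.

*Step 3: its constituents.* The order of the transformations is immaterial. Indeed, the products of Darboux matrices for two orders have the same kernels at the $4N$ simple zeros of their determinants. Their quotient is thus analytic on $\mathbb C\setminus\{0\}$. It tends to $\operatorname{diag}(1,*)$ at $\infty$ and to $\operatorname{diag}(*,1)$ at $0$, so it equals $I$.

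If $Y_i\in\{0,\infty\}$ for all $i\ne j$, perform step $j$ last. By (F1), the other steps preserve the background, so their matrices commute with $M$. Hence $\mathcal Q=\mathcal Q_1(\kappa_j;C_jY_j)$. Here $\mathcal Q_1$ is the 1-soliton, and $C_j\ne0$ depends on which $Y_i$ are infinite.

For $Y>0$, the ratio $m$ of the 1-soliton lies on the segment joining the two eigendirections. This segment has length $O(\kappa)$. By (F1),

$$
|\mathcal Q_1(\kappa;Y)-Q|\le C_0\,\kappa\min(Y,Y^{-1}),\qquad Y>0,\tag{3.14}
$$

where $C_0$ depends only on $Q$.

*Step 4: making the solitons small in the past.* Replace $\kappa_j$ by $\kappa_j+i\vartheta_j/t_0$, with fixed real $\vartheta_j$ and large $t_0$. We still have $|q_{-1}(0)|>K+1$. Put $n_j=t_0\Omega(\kappa_j)/(2\kappa_j)$. At time $-t_0$,
$$
\log Y_j=\log y_j-2\kappa_j(n-n_j)+i\vartheta_j\Big(\Omega'(\kappa_j)-\frac{\Omega(\kappa_j)}{\kappa_j}\Big)+O\Big(\frac{1+|n-n_j|}{t_0}\Big).
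$$
Since $\Omega_3\ne0$, the coefficient of $\vartheta_j$ is non-zero, and the centres $n_j$ are separated by distances proportional to $t_0$.

Where $n_j$ is the nearest centre, the other $Y_i$ are exponentially close to $0$ or $\infty$, according to the order of the centres. This order fixes $C_j$. Choose $\vartheta_j$ so that the leading term of $C_jY_j$ is positive. The resulting error on $\mathbb{CP}^1$ is $O(1/t_0)$, uniformly in $n$. By (3.14),
$$
|q_{n-1}(-t_0)-Q|\le C_0\sum_j\kappa_je^{-2\kappa_j|n-n_j'|}+O(1/t_0)
$$
for suitable real $n'_j$.

Let $f_n=q_n(-t_0)-Q$ for $|n|\le\Lambda t_0$, and $f_n=0$ otherwise. For any fixed $\Lambda$,
$$
\|f\|_p\le C_{p,Q}\sum_j\kappa_j^{1-1/p}+O\big(t_0^{1/p-1}\big).
$$
This is less than $r_0$ if the $\kappa_j$ were chosen small enough and $t_0$ is large.

By (3.13), the solution $q^*$ with $q^*(-t_0)=Q+f$ is bounded by $K$ for $t\ge-t_0$. The $N$-soliton is bounded independently of $t_0$. Gronwall's inequality for $\sup_ne^{-|n|}|q_n-q^*_n|$ gives
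$$
|q_{-1}(0)-q^*_{-1}(0)|\le C_2e^{(C_2-\Lambda)t_0},
$$
with $C_2$ independent of $\Lambda$ and $t_0$. Taking $\Lambda>C_2$ and $t_0$ large contradicts $|q_{-1}(0)|>K+1$. ∎

**Remark 3.4.** The proofs apply unchanged to $\dot q_n=\rho_n(q_{n+1}-q_{n-1})$, for which
$$
V_n=\begin{pmatrix}z^2-q_nr_{n-1}&zq_n\\zr_{n-1}&0\end{pmatrix},\qquad h(x)=x,\qquad\Omega=2\rho\sinh2\kappa .
$$
The factor $32|2\rho-1|$ in (1.6) becomes $16/3$. The substitution $u_n=i^nq_n$ gives the AL equation $i\dot u_n=(1-\sigma|u_n|^2)(u_{n+1}+u_{n-1})$. Both theorems therefore also hold for its linearly stable plane wave $Qi^n$.

## 4 Conclusions

We have extended the RH approach for the DcmKdV equation to focusing and large defocusing backgrounds, with estimates that hold for all time and allow non-zero reflection. For small localized perturbations with $|\mathcal M|\ge\eta\varepsilon$, the solution leaves a neighbourhood of the background exactly when the mass is positive and the eigenvalue parameter $\kappa$ is not real. The phase of the corresponding soliton then drifts slowly. When it reaches $\pi$, the solution blows up or forms a rogue wave, generically at the time (1.6). For $1<p<\infty$, bounded global solutions are exceptional in $Q+\ell^p$ in the sense of category.

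Theorem 1.1 does not cover perturbations with $\mathcal M=o(\varepsilon)$, and Theorem 1.2 does not cover $p=1$ in the focusing case. The degenerate defocusing background $Q=1$ is also not treated.
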